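# GUIDED MODES OF A STRING DEFECT IN LIQUID CRYSTALS: EXACT MODE COUNT AND UNBOUNDED CUTOFF WAVELENGTH

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine analytically the axisymmetric guided modes of a strength one nematic string with an isotropic core. Every such string guides infinitely many TE modes below the wavelength $\lambda_*=2\pi\xi\sqrt{n_i^2-n_\perp^2}$, where $\xi$ is the correlation length, and finitely many from $\lambda_*$ up to a strictly larger cutoff $\lambda_c$. At all temperatures up to the transition temperature $T_{NI}$, this second range contains exactly one TE mode and $\lambda_c\le 5\lambda_*/3$. Just above $T_{NI}$ there are strings with $\lambda_c\propto(T-T_{NI})^{-1}$, and we find the coefficient. These strings are unstable, but with slight heating near the axis the minimizer of the radial free energy also guides any prescribed wavelength.

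## 1. INTRODUCTION

A graded index fiber confines light because its refractive index is largest on the axis. Srivastava proposed that the order parameter near a string defect can supply such a profile [1]. Srivastava and Stone [2] tested this for a strength one nematic string with an isotropic core, adapting the treatment of liquid crystal fibers by Lin et al. [3]. They found TE modes numerically at two temperatures, and the longest wavelength they reported was 2677 Å. Later work includes fibers with a radially aligned nematic cladding, which guide the lowest TE mode while the other low modes leak [4], simulations of beams along disclinations [5], and guiding in laser-melted isotropic channels [6]. To our knowledge, neither the number of modes of the string nor the range of its cutoff has been established.

In this paper we address both questions for the model of [2], going beyond that work in two respects. First, we count the axisymmetric modes for arbitrary material constants. As the wavelength decreases at any $T\le T_{NI}$, their number goes from zero to one, and then directly to infinity at an explicit wavelength. Second, we show that the model has no longest guided wavelength. For the material of [2] the cutoff stays below 2230 Å when $T\le T_{NI}$, but it diverges along a branch of superheated strings. We also give a radially stable, locally heated string that guides the whole visible spectrum.

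Several ingredients are known. A sufficiently attractive inverse square potential binds a geometric sequence of states [7], and such sequences occur among the excitations of global and superfluid vortices [8,9]. Scalar modes guided by optical vortices have been studied variationally and numerically [10]. Explicit barriers have been used to count eigenvalues of Ginzburg–Landau vortices [11], and melting that starts at a disclination core was studied in [12].

## 2. WAVE PROPAGATION

We take a radial director and, until Section 3.5, an unbounded sample at uniform temperature. As in [2], the free energy density is

$$F=\frac A2S^2-\frac B3S^3+\frac C4S^4+\frac L2\left(S'^2+\frac{S^2}{r^2}\right),\qquad A=a(T-T_0),\tag{1}$$

with $a,B,C,L>0$. The nematic state exists when $D=B^2-4AC>0$. Define

$$\eta=\frac{B+\sqrt D}{2C},\qquad \xi^2=\frac{L}{\eta\sqrt D},\qquad \mu=\frac12+\frac{B}{2\sqrt D}.$$

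Both $\mu$ and $\xi$ increase with $T$, and $\mu=2$ at $T_{NI}=T_0+2B^2/(9aC)$.

Put $x=r/\xi$, $f=S/\eta$, $u=1-f$ and $\Delta=\partial_x^2+x^{-1}\partial_x$. The profile obeys

$$\Delta f-\frac f{x^2}=w'(f)=-fu(1-\mu u),\qquad w=\frac{f^2u^2}{2}+(2-\mu)\left(\frac{u^3}3-\frac{u^4}4\right).\tag{2}$$

By a *string* we mean a solution that increases from $f(0)=0$ to $f(\infty)=1$. Near the axis $f\simeq bx$ with $b>0$. Differentiation shows that every solution regular at the axis satisfies

$$x^2f'^2=2x^2w+f^2-4\int_0^x xw\,dx,\tag{3}$$

$$\mathcal E'=\frac{ff'}{x^2}-\frac{f'^2}{x},\qquad \mathcal E\equiv\tfrac12f'^2-w.\tag{4}$$

We will need the tail of a string. The function $v=u-x^{-2}$ tends to zero and solves

$$(-\Delta+\gamma)v=(4+\mu f)x^{-4},\qquad \gamma=f\,[1-\mu(u+x^{-2})]\to1.$$

Choose $x_1\ge8$ so that $\gamma\ge\frac12$ for $x\ge x_1$. There $(-\Delta+\gamma)x^{-4}\ge\frac14x^{-4}$ and $(-\Delta+\gamma)e^{-x/2}>0$. The maximum principle gives

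$$|u-x^{-2}|\le4(4+\mu)x^{-4}+e^{-(x-x_1)/2},\qquad x\ge x_1.\tag{5}$$

Hence $\Delta u=O(x^{-4})$ and $u'=O(x^{-3})$, and Eqn. (3) yields

$$\int_0^\infty xw\,dx=\tfrac14 .\tag{6}$$

The relative permittivities are taken to be linear in $S$:

$$\epsilon_\perp=n_\perp^2+(n_i^2-n_\perp^2)u,\qquad \epsilon_\Vert=n_\Vert^2-(n_\Vert^2-n_i^2)u .$$

Here $n_\perp<n_i<n_\Vert$ are the ordinary, isotropic and extraordinary indices. Following [2], we treat them as constants and neglect absorption.

For a TE field $E(r)\,\hat\phi\,e^{i(\omega t-\beta z)}$ with vacuum wavenumber $k=2\pi/\lambda$, Maxwell's equations reduce exactly to

$$H_pE\equiv-\Delta E+\frac E{x^2}-puE=-\kappa^2E,\tag{7}$$

$$p=\frac{\lambda_*^2}{\lambda^2},\qquad \lambda_*=2\pi\xi\sqrt{n_i^2-n_\perp^2},\qquad\kappa^2=\xi^2(\beta^2-k^2n_\perp^2).$$

A mode is *guided* if $\beta$ is real and the field is regular and square integrable over the cross section. By Eqn. (5), solutions with $\kappa^2<0$ oscillate with amplitude $x^{-1/2}$. Those with $\kappa=0$ behave as $x^{\pm\sqrt{1-p}}$, or as $1$ and $\ln x$ when $p=1$. None of these is square integrable, so the guided TE modes correspond exactly to the negative eigenvalues of $H_p$.

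There are no guided axisymmetric TM modes, as anticipated in [2]. Their equation is

$$-\left[\frac{(rH_\phi)'}{r\epsilon_\perp}\right]'+\frac{\beta^2}{\epsilon_\Vert}H_\phi=k^2H_\phi .$$

Multiplying by $rH_\phi$ and integrating shows that a guided mode needs $\beta^2<k^2n_\Vert^2$. But then $Y=H_\phi\sqrt{r/\epsilon_\perp}$ obeys $Y''+[q^2+O(r^{-2})]Y=0$ with $q^2=n_\perp^2(k^2-\beta^2/n_\Vert^2)>0$. This equation has no square integrable solution.

## 3. ANALYTICAL SOLUTIONS

### 3.1 Existence of strings

*Strings exist for every $\mu\le2$. They also exist for every $\mu$ slightly above 2, and can be chosen there so that $b\to0$ as $\mu\downarrow2$.*

Integrate Eqn. (2) outward with slope $b>0$. Call the solution an *overshoot* if it reaches $f=1$ while rising, and an *undershoot* if $f'$ first vanishes at some $f<1$.

In an overshoot, $f'>0$ at the crossing, since $f'=0$ would give $f''=x^{-2}>0$ and so $f'<0$ just before. In an undershoot, $f''<0$ at the turning point, since $f''=0$ would give $f'''=-2f/x^3<0$ with the same contradiction. Both sets are therefore open in $(b,\mu)$.

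Any other solution rises forever to a zero of $w'$. This zero cannot be $1-1/\mu$, because below that value $(xf')'>0$, which would make $f$ unbounded. So any path in $(b,\mu)$ from an undershoot to an overshoot contains a string. We use three facts.

(i) *Large $b$ overshoots.* In the variable $bx$ the right side of Eqn. (2) is $O(b^{-2})$, so $f$ approaches $bx$.

(ii) *For $\mu\le2$, small $b$ undershoots.* Otherwise Eqn. (3) or (6) gives $\int xw\,dx\le\frac14$ over the rise. Here $w\ge\frac12f^2u^2$, and Eqn. (3) bounds $f'$ for $x\ge1$. Thus $f$ crosses $[\frac14,\frac34]$ over an interval whose length is bounded below. This interval moves to infinity as $b\to0$, so the integral diverges, a contradiction.

(iii) *For fixed $\mu>2$, small $b$ overshoots.* At a fixed $x_0\ge1$, the solution is still rising for small $b$, and $\mathcal E(x_0)\to(\mu-2)/12$. During the rest of the rise, Eqn. (4) gives $\mathcal E\le\mathcal E(x_0)+\frac12$, so $f'\le M$ with $M$ independent of $x_0$. Eqn. (4) then gives $\mathcal E\ge\mathcal E(x_0)-M/x_0$, which is positive for large $x_0$ and small $b$. This excludes a string, for which $\mathcal E\to0$. It also excludes a turning point, where $w'<0$, hence $w>0$ and $\mathcal E<0$.

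Facts (i) and (ii) give strings for $\mu\le2$. For any small $b_0$, fact (ii) and openness make $(b_0,\mu)$ an undershoot for all $\mu$ close enough to 2. For such $\mu>2$, fact (iii) gives a string with $b<b_0$.

### 3.2 The threshold wavelength

**Result A.** *Every string has a finite cutoff $\lambda_c>\lambda_*$. The number of guided TE modes is zero for $\lambda\ge\lambda_c$, finite and nonzero for $\lambda_*\le\lambda<\lambda_c$, and infinite for $\lambda<\lambda_*$. In the last case, as $n\to\infty$,*

$$\beta_n^2-k^2n_\perp^2\sim\text{const}\cdot\exp\left(-\frac{2\pi n}{\sqrt{\lambda_*^2/\lambda^2-1}}\right).\tag{8}$$

The operator $H_p$ has a negative eigenvalue exactly when $p$ exceeds

$$p_c=\inf_E\frac{\int(E'^2+E^2/x^2)\,x\,dx}{\int uE^2\,x\,dx}.\tag{9}$$

Thus $\lambda_c=\lambda_*/\sqrt{p_c}$, and $p_c>0$ because $x^2u$ is bounded.

The profile itself serves as a trial field. Eqn. (2) says that $H_1f=-\mu u^2f$, so

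$$\langle fg,H_1fg\rangle=\int xf^2\,(g'^2-\mu u^2g^2)\,dx.\tag{10}$$

Let $g=1$ for $x<\ell$, and let it fall linearly in $\ln x$ to zero at $x=\ell^2$. The gradient term is at most $1/\ln\ell$, so Eqn. (10) is negative for large $\ell$. Hence $p_c<1$.

With $t=\ln x$, Eqn. (7) becomes

$$E_{tt}+[\,p-1+\rho(t)-\kappa^2e^{2t}\,]E=0,\qquad \rho=p(x^2u-1)=O(e^{-2t}).$$

By Sturm's oscillation theorem, the number of modes equals the number of zeros of the regular solution at $\kappa=0$. Since $\rho$ decays exponentially, this number is infinite for $p>1$ and finite for $p\le1$.

For $p>1$, set $\nu=\sqrt{p-1}$ and $\tan\theta=\nu E/E_t$. Then

$$\theta_t=\nu+\nu^{-1}(\rho-\kappa^2e^{2t})\sin^2\theta .$$

We let $\kappa\to0$ and compare the regular and decaying solutions at $t_\kappa=-\frac12\ln\kappa$.

The phase of the regular solution converges at each fixed $t_0$. Between $t_0$ and $t_\kappa$ the last term contributes $O(e^{-2t_0}+\kappa)$. Taking $t_0$ large gives $\theta_{\rm reg}(t_\kappa)=\nu t_\kappa+\theta_1+o(1)$ for a constant $\theta_1$.

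In the variable $\tau=t+\ln\kappa$, the term $\rho$ tends to zero uniformly on each half-line $\tau\ge\tau_0$. By Sturm comparison, the phase of the decaying solution at $\tau_0$ tends to that of $K_{i\nu}(e^\tau)$. The same estimate, with $\tau_0$ large and negative, gives $\theta_{\rm dec}(t_\kappa)=\nu(t_\kappa+\ln\kappa)+\theta_2+o(1)$.

The mode with $n$ nodes has $\theta_{\rm reg}-\theta_{\rm dec}=n\pi$. So $-\nu\ln\kappa_n=n\pi+\text{const}+o(1)$, which is Eqn. (8).

### 3.3 The single mode window

**Result B.** *For $T\le T_{NI}$, every string has exactly one guided TE mode for $\lambda_*\le\lambda<\lambda_c$, and $\lambda_c\le\frac53\lambda_*$.*

The main step is the explicit bound

$$f>\varphi_9,\qquad\text{where}\quad \varphi_c=\frac1{1+h},\quad h=\frac c{\sinh x}+\frac4{3x^2}.\tag{11}$$

Write $y=x\coth x$, $s=x/\sinh x$ and $Z=cx^2/\sinh x$. Substitution gives

$$x^6(1+h)^3\left[\Delta\varphi_c-\frac{\varphi_c}{x^2}+\varphi_c(1-\varphi_c)(2\varphi_c-1)\right]=ZJ-P,\tag{12}$$

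where

$$J=(Z+x^2+12)(y-1)+4-5x^2-\Theta,$$

$$\Theta=2s^2\left(x^2+\tfrac43\right),\qquad P=\tfrac{88}9x^2-\tfrac13x^4-\tfrac{16}3 .$$

We claim that $ZJ>P$ for all $x>0$ and $c\ge9$. The polynomial satisfies $P\le\frac{64}9x^2$ and $P<67$ everywhere, and $P<0$ for $x\le0.7$ and for $x\ge5.4$. The function $Z$ rises to a single maximum, at $y=2$, and then falls. Its minimum on an interval is therefore at an endpoint.

The bound $s^{-2}\ge1+x^2/3+2x^4/45$ gives $\Theta\le11/3$. Lambert's continued fraction for $x\coth x$ gives $y-1\ge5x^2/(15+x^2)$. Therefore

$$J\ge\frac13+\frac{5x^2(Z-3)}{15+x^2}.$$

This settles $x\le3$:

- For $x\le0.5$, $J\ge\frac13-x^2>0>P$.
- For $0.5\le x\le0.7$, $Z>4$, so $J>0>P$.
- For $0.7\le x\le1$, $Z>5.8$, so $ZJ>1.9+5x^2>P$.
- For $1\le x\le3$, $Z>7.6$, so $ZJ>7.2x^2>P$.

For $x\ge3$ we use $y\ge x$, which gives $J\ge Z(x-1)+(x-2)^3-\Theta$. Both $Z$ and $\Theta$ decrease here. Evaluating $Z$ at the right end of each interval and the other terms at the left end gives these lower bounds:

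| interval | $Z$ | $(x-2)^3-\Theta$ | $ZJ$ |
|---|---|---|---|
| $[3,\,3.6]$ | 6.37 | −0.86 | 75 |
| $[3.6,\,4.2]$ | 4.76 | 2.98 | 73 |
| $[4.2,\,4.8]$ | 3.41 | 10.04 | 71 |
| $[4.8,\,5.4]$ | 2.37 | 21.64 | 72 |

Each entry in the last column exceeds 67. For $x\ge5.4$ we have $J>0>P$. This proves the claim.

Now take any string with $\mu\le2$. Near the axis, $\varphi_c\le3x^2/4<f$. At large $x$, Eqn. (5) gives $1-\varphi_c\ge4/(3x^2+4)>u$. Both statements hold uniformly in $c$, so $\varphi_c<f$ everywhere for large $c$.

Lower $c$ towards 9. At a first point of contact we would have $f=\varphi_c$ and $\Delta f\ge\Delta\varphi_c$. But Eqns. (2) and (12), with $\mu\le2$, give $\Delta f<\Delta\varphi_c$ there. So no contact occurs, and Eqn. (11) follows.

Put $X=x^2$. Since $x^4/\sinh x<9.4$, Eqn. (11) implies

$$u<\frac{\bar h}{1+\bar h},\qquad\bar h=\frac{4(X+64)}{3X^2}.\tag{13}$$

*The cutoff.* The positive function $E_0=x(X+10)^{-5/6}$ satisfies

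$$-\Delta E_0+\frac{E_0}{x^2}=\frac{5(X+120)}{9(X+10)^2}\,E_0 .$$

The coefficient on the right exceeds $\frac9{25}\,\bar h/(1+\bar h)$. Indeed, clearing denominators turns this statement into

$$51X^3+18284X^2-355120X+1766400>0,$$

and the last three terms have negative discriminant. So $H_{9/25}$ has a positive supersolution and no negative eigenvalue. Hence $p_c\ge9/25$ and $\lambda_c\le\frac53\lambda_*$.

*The count.* The number of modes is nondecreasing in $p$. It is therefore enough to show that the regular solution of $H_1E=0$ has at most one positive zero. It has none in $(0,3.8]$, by comparison with $J_1(x)$, since $u<1$ and the first positive zero of $J_1$ exceeds 3.83.

For $x\ge3.8$, Eqn. (13) gives $f>0.66$ and

$$x^2fu\le\frac{X\bar h}{1+2\bar h}=\frac{4X(X+64)}{3X^2+8X+512}\le4 .$$

Suppose $E=fg$ had two zeros in this range. The integral (10) between them would vanish. But it is at least

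$$0.66^2\int\left(xg'^2-8.6^2\,g^2/x^3\right)dx .$$

This form is strictly positive, because its Euler equation has the solution $J_0(8.6/x)$, which is positive for $x\ge3.8$. The contradiction completes the proof.

### 3.4 Strings with an unbounded cutoff

**Result C.** *For the superheated strings of Section 3.1, as $T\downarrow T_{NI}$,*

$$\lambda_c\sim\frac{\lambda_*(T_{NI})}{3j_0}\,\frac{T_{NI}-T_0}{T-T_{NI}},\tag{14}$$

*where $j_0\approx2.405$ is the first zero of $J_0$. Every wavelength is therefore guided by some string of a given material. Close to $T_{NI}$ these strings are unstable to a change of core radius.*

Define $R$ by $f(R)=\frac12$. Since $b\to0$, we have $R\to\infty$. Eqn. (4) bounds $f'$ uniformly for $x\ge1$, and integrating it from infinity then gives $\mathcal E=O(1/x)$ uniformly. Since $f'^2=2w+2\mathcal E$,

$$f(R+\sigma)\to\Phi(\sigma)=(1+e^{-\sigma})^{-1},$$

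locally uniformly together with the first derivative.

We also need uniform bounds away from the interface. Outside it, Eqn. (5) applies with $x_1=R+3$. For $x\le R-3$ we have $\Delta f=Vf$ with $V\ge x^{-2}+\frac34$. Then $e^{x/2}$ is a supersolution, so $f\le e^{(x-R+3)/2}$.

Eqn. (6) reads

$$\frac12\int xf^2u^2\,dx-\frac14=(\mu-2)\int x\left(\frac{u^3}3-\frac{u^4}4\right)dx .$$

The bounds just obtained justify dominated convergence. Since $\int\Phi^2(1-\Phi)^2d\sigma=\frac16$, the left side is asymptotic to $R/12$. The integral on the right is asymptotic to $R^2/24$. Hence $(\mu-2)R\to2$.

In the variable $t=\ln(x/R)$, Eqn. (9) becomes

$$\frac1{p_cR^2}=\sup_E\frac{\int e^{2t}uE^2\,dt}{\int(E_t^2+E^2)\,dt}.$$

The weight $e^{2t}u$ differs from $e^{2t}\mathbf 1_{t<0}$ by a term that is uniformly $O(R^{-2})$ plus a term of $L^1$ norm $O(1/R)$. The denominator bounds both $\int E^2dt$ and $\sup E^2$, so the supremum converges to that of a step index fiber.

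For the step, with $\zeta=x/R$, the extremal field is $J_1(\alpha\zeta)$ inside and proportional to $1/\zeta$ outside. Matching gives $J_0(\alpha)=0$. Thus $p_cR^2\to j_0^2$ and

$$\lambda_c\sim\frac{\lambda_*R}{j_0}\sim\frac{2\lambda_*}{j_0(\mu-2)} .$$

At $T_{NI}$ we have $d\mu/dT=6/(T_{NI}-T_0)$, which gives Eqn. (14).

For the instability, perturb $f$ by $\chi f'$. Using the derivative of Eqn. (2), the second variation of the free energy is

$$\int\left[xf'^2\chi'^2+\chi^2\,\frac{f'(2f-xf')}{x^2}\right]dx .$$

Take $\chi$ to be a fixed smooth function of $x/R$, supported in $[\frac12,2]$ and equal to 1 on $[\frac34,\frac32]$. The first term is $o(1/R)$, because $f$ changes by $o(1)$ where $\chi'\ne0$. The second is at most $-(\frac16+o(1))/R$. The sum is negative for large $R$.

### 3.5 A radially stable wide core

A wide core can be held in place by local heating, as in the isotropic channels of [6]. Take a tube $x<R_0$ at $T_{NI}$ with $f(R_0)=1$. Give the surrounding medium the index $n_\perp$, so that the wall contributes nothing to the guiding. Warm the region $x<R_1$, where $R_1\le R_0-6$, by $\delta\,(T_{NI}-T_0)$.

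**Result D.** *Any profile that minimizes the free energy guides a TE mode whenever*

$$\lambda^2<\frac{\lambda_*^2R_1^2}{15}(1-1.7\,\varepsilon),\qquad \varepsilon^2=\frac{\frac{11}{30}(R_1+3)+\ln(R_0/R_1)}{\delta R_1^2}.\tag{15}$$

*For any $\delta>0$ and fixed $R_0/R_1$, this bound grows without limit as $R_1\to\infty$.*

The free energy is proportional to

$$I=\int_0^{R_0}\left[f'^2+\frac{f^2}{x^2}+f^2u^2+\delta f^2\,\mathbf 1_{x<R_1}\right]x\,dx .$$

A minimizer exists by the direct method, and truncation shows that $0\le f\le1$. Compare it with the profile that rises linearly from 0 to 1 on $[R_1,R_1+6]$. This gives $I\le\delta R_1^2\varepsilon^2$, and hence $\int_0^1f^2\zeta\,d\zeta\le\varepsilon^2$ with $\zeta=x/R_1$.

In Eqn. (9) take $E=\zeta(1-\zeta)$ for $\zeta<1$ and zero beyond. The numerator is $\frac14$. By the Cauchy–Schwarz inequality, the denominator is at least $R_1^2\left(\frac1{60}-\varepsilon/\sqrt{1260}\right)$. Eqn. (15) follows.

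### 3.6 Values for a specific material

The parameters of [2], in SI units, are $a=0.1319\times10^5$, $B=1.836\times10^5$, $C=4.05\times10^5$ and $L=2.7\times10^{-11}$, with $n_i=1.6$ and $n_\perp=1.5$. They give $T_{NI}-T_0=1.40$ K. At $T_{NI}$, $\xi=382$ Å and $\lambda_*=1337$ Å.

- Result B gives $\lambda_c<2230$ Å for all $T\le T_{NI}$.
- Result C gives $\lambda_c\sim260\ \text{Å K}/(T-T_{NI})$.
- Result D, with $R_1=30$, $\delta=\frac12$ and $36\le R_0\le3000$, gives a guided mode for every $\lambda<8400$ Å. This corresponds to warming a core of radius 1.15 μm by 0.7 K.

We compare with the two examples of [2], reading their $\Delta T$ as $T-T_0$. At 1.35 K we have $\lambda_*=1231$ Å, so their mode at 1420 Å is the only TE mode at that wavelength.

Their 2677 Å example, at 1.44 K, is superheated, as Result B requires. Its quoted axial wavelength of 1790 Å gives $\beta/k=1.4955<n_\perp$, so the printed values narrowly miss the condition $\kappa^2>0$. We do not decide whether that particular string guides 2677 Å.

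## 4. CONCLUSIONS

A strength one string with an isotropic core guides light at every temperature at which it exists. The inverse square tail of the order parameter fixes the wavelength $\lambda_*$ below which there are infinitely many modes. Up to the transition temperature, a window with a single TE mode extends from $\lambda_*$ to at most $5\lambda_*/3$. Longer wavelengths need a wider core. At uniform temperature the arbitrarily wide cores we construct are unstable, while with weak local heating a wide core minimizes the free energy.

The TE results hold unchanged for a negatively birefringent material with a circular director, with $n_\Vert$ in place of $n_\perp$.

All of these statements concern axisymmetric fields in the scalar model (1), and stability refers only to variations of $S(r)$. In the full tensor theory an unconfined strength one line can split or escape along the axis [13]. We have not treated those deformations, or modes with azimuthal dependence.
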